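\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gcr}{gcr}

\begin{document}


\title{Rank-one conditions for low-rank tensor completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
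Tensor completion in arbitrary rank is compared with completion in rank
one.  If the observed positions split into $\kappa$ sets, on each of
which general data have a rank-one completion, then general data on all
positions have a completion of rank at most $2\kappa-1$.  This bound is
sharp and holds for tensors of every order.  When whole fibers are
observed, the patterns that determine a general rank-$r$ decomposition up
to finitely many choices are characterized, up to rounding and a factor
of two, by a packing condition.  Uniqueness is reduced to the lattice
condition known in rank one.  The method also extends Zak's theorems on
superadditivity and linear normality to all toric varieties whose secant
varieties are not cones, and the extremal cases are classified.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A low-rank model for incomplete tensor data raises two questions.  How
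large must the rank be for the observed entries to be fitted?  And if the
entries come from a tensor of small rank, do they determine it?  For
general data both answers depend only on the \emph{pattern}, that is, the
set of observed positions.

In rank one these questions were answered by Kahle, Kubjas, Kummer and
Rosen~\cite{KKKR}, who intended their work as a first step towards higher
rank.  Their conditions are linear algebra on an integer matrix attached
to the pattern.  In higher rank much less is known.  For matrices there
is an algebraic theory modeled on rigidity~\cite{SC,KTT}, with a
combinatorial characterization in rank two~\cite{Bernstein}.  For tensors
there are sufficient conditions in the same spirit~\cite{CMNT} and sharp
results for random patterns~\cite{HT}.  Geometrically, one needs the
dimensions of the secant varieties of a toric variety which is usually
singular.  The variety of secant lines is understood for smooth toric
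varieties~\cite{CS}, and in general there are tropical lower
bounds~\cite{Draisma}.

In this paper we show that the rank-one conditions control the first
question in every rank, up to a factor of two.  They control the second
question in the same way when entire fibers are observed.  Matrices
already show why a factor of two appears.

\begin{example}\label{e:matrix}
View the positions of a matrix as the edges of a complete bipartite
graph.  General data on a forest have a rank-one completion.  By the
arboricity formula, $K_{2\kappa-1,2\kappa-1}$ is a union of $\kappa$
forests.  Counting parameters thus suggests that $\kappa$ rank-one terms
should suffice for a general square matrix of size $2\kappa-1$, but
$2\kappa-1$ terms are needed.
\end{example}

We index the entries of a tensor by $D=[d_1]\times\dots\times[d_n]$, with
all $d_j\ge2$, and let $\F$ denote $\R$ or~$\C$.  For $e\in D$ let $a_e$
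be the exponent vector of the monomial
$\theta_{1,e_1}\cdots\theta_{n,e_n}$.  For a nonempty pattern
$E\subseteq D$ let $A_E$ be the matrix with columns $a_e$, $e\in E$, and
let $\rk E$ be its rank.  We call $E$ \emph{independent} if $\rk E=|E|$
and \emph{spanning} if $\rk E=\rk D$.  By~\cite[Section~2]{KKKR},
independent means that general complex data on $E$ have a rank-one
completion, and spanning means that a general rank-one tensor is
determined by its entries in $E$ up to finitely many choices.

Let $\kappa(E)$ be the least number of independent sets that cover~$E$.
By Edmonds' theorem~\cite{Edmonds1} it equals
$\max_F\lceil|F|/\rk F\rceil$, taken over nonempty $F\subseteq E$, and it
can be computed in polynomial time.  The \emph{generic completion rank}
$\gcr(E)$ is the least $r$ such that a general element of $\C^E$ has a
completion of rank at most~$r$.

\begin{theorem}\label{t:existence}
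For every format $D$ and every pattern $E\subseteq D$,
\[
\kappa(E)\le\gcr(E)\le2\kappa(E)-1 .
\]
Every partial tensor in $\F^E$ has a completion whose rank over $\F$ is
at most $4\kappa(E)-2$.
\end{theorem}

The bound $2\kappa(E)-1$ is attained in Example~\ref{e:matrix}.  For
matrices it follows by repeatedly removing a row or column with few
observed entries, as in~\cite{BBS}.  For tensors of order $n$ that
argument only gives about $n\kappa(E)$.  The lower bound is a case of the
sub-union theorem of Mohammadi, Sidman and Theran~\cite{MST}, who compare
the algebraic matroid of a secant variety with a matroid union.
Theorem~\ref{t:gcr} below is a converse, up to the factor two, for all
toric varieties.

For the second question, call $E$ \emph{$r$-rigid} if the restriction to
$E$ of a general sum of $r$ rank-one tensors arises from only finitely
many $r$-tuples of rank-one tensors.  This implies that there are
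finitely many completions of rank at most~$r$, and is equivalent to it
whenever $D$ itself is $r$-rigid.  Write $D=D'\times[p]$ and $m=\rk D'$,
and suppose that the fibers over a set $\Omega\subseteq D'$ are observed.
This happens for a color image with missing pixels, or for fluorescence
data in which the same wavelengths are missing from every sample.  For a
real number $k>0$ consider the condition
\begin{equation}\tag*{$P(k,r)$}
\Omega\text{ contains $\lfloor k\rfloor$ disjoint spanning subsets of $D'$, and }
|\Omega|\ge k(m-1)+r .
\end{equation}

\begin{theorem}\label{t:fibers}
Let $E=\Omega\times[p]$ and $q=\lfloor p/2\rfloor$.
\begin{enumerate}[(i)]
\item If $E$ is $r$-rigid, then $P(r/p,r)$ holds.
\item If $P(\lceil r/q\rceil,r)$ holds, then $E$ is $r$-rigid.
\item Suppose that $P(\lceil(r+1)/q\rceil,r+1)$ holds.  Let $\iota$ be
the index of the column lattice of $A_\Omega$ in its saturation.  A
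general sum of $r$ rank-one tensors over $\F$ is the only completion of
its restriction to $E$ with rank at most $r$ over $\F$ if and only if
$\iota=1$ when $\F=\C$, and if and only if $\iota$ is odd when $\F=\R$.
\end{enumerate}
\end{theorem}

All these conditions can be tested in polynomial time.  They involve
neither random sampling nor fully observed blocks in~$\Omega$.
Sufficient conditions of a different kind for sampled fibers were given
by S\o rensen and De Lathauwer~\cite{SDL}.

Both theorems come from one property of tangent spaces of toric
varieties, which has a further consequence.  For a projective variety $X$
let $\sigma_r(X)$ be the closure of the union of the spans of $r$ points
of~$X$.  We count the ambient projective space as a cone.

\begin{theorem}\label{t:zak}
Let $X\subseteq\PP^N$ be a toric variety parametrized by $N+1$ distinct
monomials of the same degree, and let $r\ge2$.  If $\sigma_r(X)$ is not a
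cone, then
\[
N-1\ \ge\ \dim\sigma_r(X)\ \ge\ \frac{r+1}{2}\dim X+r-1 .
\]
Both inequalities are equalities if and only if $X$ is the quadratic
Veronese embedding of $\PP^r$ or the Segre embedding of
$\PP^r\times\PP^r$.
\end{theorem}

For smooth varieties and $r=2$ this bound is Zak's theorem on linear
normality~\cite{Zak}.  Chiantini and Ciliberto~\cite{CC10} proved it for
all $r$, and classified the extremal cases, under a regularity hypothesis
along the contact loci.  These results rest on versions of Zak's theorem
on tangencies.  Our proof uses the torus action instead, and $X$ need be
neither smooth nor normal.

In Section~\ref{s:tangent} we prove the basic transversality statement,
Proposition~\ref{p:transversal}, and deduce that secant defects are
superadditive.  Section~\ref{s:existence} contains the proof of
Theorem~\ref{t:existence} and an application to interpolation by neural
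networks.  In Section~\ref{s:recovery} we prove Theorem~\ref{t:fibers},
in a more general form in which slices only need to share their patterns
in pairs.  We do not obtain a criterion for $r$-rigidity of arbitrary
patterns.  Section~\ref{s:extremal} classifies the extremal cases in
Theorem~\ref{t:zak}.

\section{Tangent spaces of toric varieties}\label{s:tangent}

A \emph{configuration} is a finite nonempty family $(a_e)_{e\in E}$ of
distinct real vectors that lie on an affine hyperplane missing the
origin.  Patterns of tensors and of symmetric tensors are examples.  The
definitions of $A_E$, $\rk$, independence and $\kappa$ carry over.  Let
$L\subseteq\C^E$ be the row space of~$A_E$.  In this section
$m=\dim L=\rk E$.  The space $L$ contains the vector $\one$ of ones and a
real vector with pairwise distinct entries.

Products, quotients and exponentials of vectors are taken entrywise, and
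orthogonality refers to the bilinear form
$\langle y,z\rangle=\sum_ey_ez_e$.  Put $T=\exp(L)$.  This group contains
the nonzero scalars, it spans $\C^E$ by Vandermonde's determinant, and
its tangent space at $t$ is~$tL$.  Points $t_i=\exp(x_i)$ are
\emph{general} if $(x_i)$ avoids a proper analytic subset.  Real vectors
$x_i$ can be chosen to do so.  For general $t_1,\dots,t_r$ put
\[
N_r(E)=\dim(t_1L+\dots+t_rL).
\]

If the $a_e$ are integer vectors, then $T$ is the torus parametrized by
the monomials with exponents~$a_e$, and general can be read in the
Zariski sense.  By generic smoothness, $N_r(E)$ is then the dimension of
the set of sums of $r$ points of~$T$.  Thus for a pattern, $\gcr(E)$ is
the least $r$ with $N_r(E)=|E|$.  We take this as the definition of
$\gcr$ for every configuration.

For use in Section~\ref{s:recovery} we work with an arbitrary linear
subspace $W\subseteq L$.  Given general $t_1,\dots,t_r\in T$, define
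\begin{equation}\label{eq:VU}
V=t_1W+\dots+t_rW,\qquad U=\{z\in\C^E: zW\subseteq V\}.
\end{equation}
Clearly $U$ is a linear space that contains $t_1,\dots,t_r$.

\begin{definition}
A \emph{stress} is a vector $\omega\in V^\perp$.  The space $W$ is
\emph{$r$-stressed} if there is a stress without zero entries.  The
configuration is \emph{$r$-stressed} if $L$ is.
\end{definition}

All stresses vanish at $e$ exactly when the $e$th unit vector lies
in~$V$.  This is a rank condition, so it does not depend on the general
points.  For an integer configuration and $W=L$ it makes the secant
variety invariant under translation along that unit vector.  Hence the
configuration is $r$-stressed if $\sigma_r(X)$ is not a cone.

The first lemma is the infinitesimal form of Terracini's observation that
the tangent space of a secant variety is tangent along the entry locus,
see~\cite{CC02}.

\begin{lemma}\label{l:relation}
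If $\sum_it_iu_i=0$ with $u_i\in W$, then $t_ju_j\in U$ for every~$j$.
\end{lemma}

\begin{proof}
The map $W^r\to\C^E$, $(u_i)\mapsto\sum_it_iu_i$, has constant rank for
$(t_i)$ near the general point, so its kernels form a vector bundle.
Given $w\in W$, replace $t_j$ by $t_j\exp(\tau w)$ and extend $(u_i)$ to
a holomorphic family $(u_i(\tau))$ of kernel vectors.  Differentiating at
$\tau=0$ gives $t_ju_jw+\sum_it_iu_i'(0)=0$.  Thus $t_ju_jw\in V$.
\end{proof}

The second lemma uses the familiar expansion of a toric Jacobian.  The
vector $\omega$ in it is not assumed to be general.

\begin{lemma}\label{l:hessian}
Let $\omega\in\C^E$ have no zero entries.  For general $t\in T$ the
bilinear form $(u,w)\mapsto\langle\omega,tuw\rangle$ on $W$ is
nondegenerate.
\end{lemma}

\begin{proof}
Let the rows of a matrix $B$ be a basis of~$W$.  By the Cauchy--Binet
formula the determinant of the form is
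\[
\sum_{C}\det(B_C)^2\prod_{e\in C}\omega_et_e ,
\]
where $C$ runs through the bases of the column matroid of~$B$.  Put
$t=\exp(\tau x)$, where $x\in L$ is real with pairwise distinct entries.
A matroid whose elements have distinct weights has a unique basis of
maximal weight.  The term of this basis is nonzero and dominates all
others as $\tau\to\infty$.  So the determinant does not vanish
identically on~$T$.
\end{proof}

\begin{proposition}\label{p:transversal}
If $W$ is $r$-stressed, then a further general point $t_0\in T$ satisfies
\[
t_0W\cap U=0\qquad\text{and}\qquad t_0\notin V.
\]
\end{proposition}

\begin{proof}
Let $\omega$ be a stress without zero entries.  If $u\in W$ and
$t_0u\in U$, then $\langle\omega,t_0uw\rangle=0$ for all $w\in W$.  Hence
$u=0$ by Lemma~\ref{l:hessian}.  The second claim holds because
$V\neq\C^E$ and $T$ spans~$\C^E$.
\end{proof}

Now take $W=L$ and write $V_I=\sum_{i\in I}t_iL$ for a set $I$ of
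indices.  The \emph{secant defects} of the configuration are the numbers
\[
\psi_k=\dim(t_0L\cap V_{[k]})=m+N_k(E)-N_{k+1}(E).
\]

\begin{theorem}\label{t:super}
Let $r\ge1$ and let $E$ be $r$-stressed.  Then
$\psi_k+\psi_l\le\psi_{k+l}\le m-1$ whenever $k+l\le r$.  Moreover,
\begin{equation}\label{eq:count}
|E|-1\ \ge\ N_r(E)\ \ge\ \frac{(r+1)(m+1)}2-1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $I,J\subseteq[r]$ be disjoint.  A vector in $V_I\cap V_J$ has two
expressions whose difference is a relation as in Lemma~\ref{l:relation}.
It therefore lies in~$U$, and Proposition~\ref{p:transversal} gives
\begin{equation}\label{eq:triple}
t_0L\cap V_I\cap V_J=0 .
\end{equation}
Thus $t_0L\cap V_{I\cup J}$ contains the direct sum of $t_0L\cap V_I$ and
$t_0L\cap V_J$.  It does not contain~$t_0$.  This proves the first claim.
Pairing $k$ with $r-k$ we obtain
\[
N_r(E)=rm-\sum_{k=1}^{r-1}\psi_k\ \ge\ rm-\frac{(r-1)(m-1)}2
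=\frac{(r+1)(m+1)}2-1 .
\]
Finally, $N_r(E)<|E|$ because there is a nonzero stress.
\end{proof}

Since $N=|E|-1$, $\dim X=m-1$ and $\dim\sigma_r(X)=N_r(E)-1$, this proves
the inequalities in Theorem~\ref{t:zak}.  Superadditivity of secant
defects goes back to Zak~\cite{Zak}.  It needs a hypothesis even for
smooth varieties, see~\cite{Fantechi,HR}.  The following counterexample
is of the type found by \AA dlandsvik, see~\cite{DePoi}.

\begin{example}
Consider the scroll parametrized by
$(\alpha,\alpha x,\beta,\beta x,\dots,\beta x^9)$.  Here $m=3$ and
$N_r=2r+2$ for $2\le r\le5$.  Hence $\psi_2=\psi_4=1$, and
superadditivity fails.  For $r\ge2$ all stresses vanish in the first two
coordinates.
\end{example}

\section{Existence of low-rank completions}\label{s:existence}

For a configuration put $\mu(E)=\max_F|F|/(\rk F+1)$, where $F$ runs
through the nonempty subsets of~$E$.  Then $\frac12\le\mu(E)<\kappa(E)$.

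\begin{theorem}\label{t:gcr}
Every configuration satisfies
$\kappa(E)\le\gcr(E)\le2\mu(E)<2\kappa(E)$.
\end{theorem}

\begin{proof}
Restriction to $F\subseteq E$ maps $L$ and $T$ onto the corresponding
objects of the configuration~$F$.  So if $N_r(E)=|E|$, then
$|F|=N_r(F)\le r\rk F$ for all~$F$, and $\kappa(E)\le r$.

Now let $r=\gcr(E)-1$, which we may assume to be positive.  Choose a
minimal set $F$ with $N_r(F)<|F|$.  It has a nonzero stress, and by
minimality this stress has no zero entry on~$F$.  Applying
\eqref{eq:count} to $F$ gives $r+1\le2|F|/(\rk F+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:existence}]
Only the last statement remains, and we use the argument of Blekherman
and Teitler~\cite{BT}.  Let $r=\gcr(E)$.  The map that sends $r$ rank-one
tensors to the restriction of their sum is a submersion at general
points, including real ones.  Its image over $\F$ therefore has an
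interior point~$y$.  For any $z\in\F^E$ and small $\varepsilon>0$,
\[
z=\varepsilon^{-1}(y+\varepsilon z)-\varepsilon^{-1}y
\]
exhibits a completion of rank at most~$2r$.
\end{proof}

\begin{remark}
For toric varieties, no other invariant of the rank-one matroid can
remove the factor two.  Indeed, every integer configuration has a
rescaling, with the same matroid, for which $\gcr=\kappa$.  Replace $a_e$
by $a_e/h(a_e)$ for a general rational linear form $h$ and clear
denominators.  The functions $1/h(a_e)$ of $h$ are linearly independent,
so all subset sums of the new vectors are distinct.  Consider the matrix
with the $r$ blocks of rows $A_E\operatorname{diag}(t_i)$.  In the
Laplace expansion of a minor along these blocks, distinct ordered
partitions of the columns now contribute distinct monomials.  Hence a
partition of $E$ into $r$ independent sets gives a nonzero minor of
size~$|E|$.  This applies in particular to Example~\ref{e:matrix}.
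\end{remark}

Theorem~\ref{t:gcr} allows real exponents, and so it applies to
interpolation on arbitrary finite sets.  A network with one hidden layer
of width $O(\lceil|E|/d\rceil)$ can fit data on a set of $|E|$ points in
general position in $\R^d$, for various activation
functions~\cite{Baum,BELM,MT}.  We determine the necessary width up to a
constant without assuming general position.

Let $\varphi:\R\to\R$ be continuously differentiable.  Assume that there
are real sequences $\alpha_\nu,\beta_\nu,\varepsilon_\nu$ such that
$\alpha_\nu\varphi'(\beta_\nu+\varepsilon_\nu x)\to\exp(x)$ for
every~$x$.  Letting $\beta_\nu\to-\infty$ shows that the logistic
function, $\tanh$ and the softplus function have this property.

\begin{corollary}
Let $p_e\in\R^d$, $e\in E$, be distinct points and put $a_e=(1,p_e)$.
Let $w$ be the least integer such that every $z\in\R^E$ can be written as
\[
z_e=\sum_{i=1}^wc_i\,\varphi(\langle v_i,p_e\rangle+b_i)
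\]
with $v_i\in\R^d$ and $b_i,c_i\in\R$.  Then $\mu(E)\le w\le4\mu(E)$.
\end{corollary}

\begin{proof}
The restriction of such a sum to $F$ is a $C^1$ function of $w(\rk F+1)$
real parameters.  This gives the lower bound.  For the upper bound let
$r=\gcr(E)$ and choose real $x_i\in L$ with $\sum_{i=1}^r\exp(x_i)L=\C^E$.
For large $\nu$ the vectors $y_i=\beta_\nu\one+\varepsilon_\nu x_i$
satisfy $\sum_i\varphi'(y_i)L=\C^E$.  So the map
$(y_i)\mapsto\sum_i\varphi(y_i)$ from $(L\cap\R^E)^r$ to $\R^E$ is a
submersion there.  As in the previous proof, $w\le2r\le4\mu(E)$.
\end{proof}

\section{Finite and unique completability}\label{s:recovery}

Many disjoint spanning sets do not make a pattern rigid.  For example, a
matrix of rank $r\ge2$ always has infinitely many decompositions.  We
show that all such obstructions disappear when the same pattern is
observed in two parallel slices.

\subsection{Two parallel slices}
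Let $E$ be a configuration and $W\subseteq L$ a subspace.  Given
$t_i\in T$ and $c_i\in\C$, define a linear map
\begin{gather*}
\Phi_{W,r}:\bigl(W\times(W\cap\C\one)\bigr)^r\to\C^E\oplus\C^E,\\
(u_i,\gamma_i)_i\mapsto\Bigl(\sum_it_iu_i,\ \sum_it_i(c_iu_i+\gamma_i)\Bigr).
\end{gather*}
For $W=L$ this is the differential of the map
$(t_i,c_i)_i\mapsto\sum_it_i\otimes(1,c_i)$.  If $\Phi_{W,r}$ is
injective for one choice of the $t_i$ and $c_i$, then it is injective for
a general choice.

\begin{lemma}\label{l:double}
If $W$ is $r$-stressed, then $\Phi_{W,r+1}$ is injective for general
$t_i$ and~$c_i$.
\end{lemma}

\begin{proof}
The case $r=0$ is clear.  For $r\ge1$ the space $W$ is also
$(r-1)$-stressed.  By induction, $\Phi_{W,r}$ is injective for general
$t_1,\dots,t_r$ and $c_1,\dots,c_r$.  Choose a basis of its image of the
form
\[
(x_1,y_1),\dots,(x_a,y_a),\ (0,y_{a+1}),\dots,(0,y_b)
\]
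with $x_1,\dots,x_a$ linearly independent.  Let $V$ and $U$ be as
in~\eqref{eq:VU}.  All $x_l$ lie in~$V$.  For $l>a$ we have
$y_l=\sum_it_i(c_iu_i+\gamma_i)$ with $\sum_it_iu_i=0$, so $y_l\in U$ by
Lemma~\ref{l:relation}.

Replace each $c_i$ by $\varepsilon c_i$ with $\varepsilon\ne0$.  The new
image has the basis
\[
(x_1,\varepsilon y_1),\dots,(x_a,\varepsilon y_a),\ (0,y_{a+1}),\dots,(0,y_b).
\]
At $\varepsilon=0$ these vectors are still independent, and they lie in
$V\oplus U$.

Now add a term with general $t_0$ and $c_0=1$.  Suppose that
$(t_0u,t_0(u+\gamma))\in V\oplus U$ for some $u\in W$ and
$\gamma\in W\cap\C\one$.  By Proposition~\ref{p:transversal}, the second
component gives $u=-\gamma$, and then the first gives $\gamma=0$.  So the
columns contributed by the new term are independent modulo $V\oplus U$.
Together with the vectors above they are independent at $\varepsilon=0$,
and hence for small $\varepsilon\neq0$.
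\end{proof}

\begin{proposition}\label{p:double}
If $E$ contains $r$ disjoint subsets of rank $\rk E$, then $\Phi_{L,r}$
is injective for general $t_i$ and~$c_i$.
\end{proposition}

\begin{proof}
We construct a chain $L=W_0\supsetneq W_1\supsetneq\cdots$ that ends in
zero and does not depend on the~$t_i$.  Given $W_j\ne0$, let $F_j$ be the
union of the supports of the stresses of $W_j$ at $r-1$ general points,
and put
\[
W_{j+1}=\{u\in W_j:u|_{F_j}=0\}.
\]
Let $S$ be the union of the supports of the vectors in~$W_j$.  The
restriction of $L$ to each of the $r$ given subsets is injective, so each
of them meets $S$ in at least $\dim W_j$ elements.  Thus
$|S|>(r-1)\dim W_j$, and some nonzero stress is supported in~$S$.  It
follows that $F_j$ meets $S$ and $W_{j+1}\ne W_j$.

By construction, the subspace $W_j|_{F_j}$ is $(r-1)$-stressed for the
configuration~$F_j$.  Choose the $t_i$ and $c_i$ general enough for
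Lemma~\ref{l:double} to apply to all these subspaces, and let
$(u_i,\gamma_i)_i$ be in the kernel of $\Phi_{L,r}$.  Restricting to
$F_0$ shows that all $\gamma_i$ are zero and all $u_i$ lie in~$W_1$.
Restricting to $F_1$ then shows that they lie in~$W_2$.  Continuing in
this way we find that all $u_i$ are zero.
\end{proof}

For a toric variety $X$, Proposition~\ref{p:double} says that
$\sigma_r(X\times\PP^1)$ has the largest possible dimension, however
defective $X$ may be.  Ballico~\cite{Ballico} proved nondefectivity of
such products starting from nondefectivity of~$X$.

\subsection{Patterns with paired slices}
We return to tensors with $D=D'\times[p]$, and now $m=\rk D'$.  For
$E\subseteq D$ let $E_l=\{e\in D':(e,l)\in E\}$.  We say that $E$ is
\emph{$r$-paired} if $|E_l|\ge r$ for all $l$ and there are positive
integers $k_1,\dots,k_q$ with sum $r$ and $2q\le p$, such that each set
$\Omega_j=E_{2j-1}\cap E_{2j}$ satisfies $P(k_j,r)$.

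To pass from finiteness to uniqueness we use a theorem of Massarenti and
Mella~\cite{MM}, as is done in~\cite{CMNT,HT}.  It states the following.
Let $X$ be an irreducible nondegenerate complex projective variety with
generically finite Gauss map, and suppose that
$\dim\sigma_{r+1}(X)=(r+1)\dim X+r$.  Then a general point of
$\sigma_r(X)$ lies in the span of a unique set of $r$ points of~$X$.

\begin{theorem}\label{t:paired}
If $E$ is $r$-paired, then it is $r$-rigid.  If $E$ is $(r+1)$-paired and
$z_1,\dots,z_r$ are general rank-one tensors over $\F$, then the
completions of $(z_1+\dots+z_r)|_E$ of rank at most $r$ over $\F$ are
exactly the sums $z_1'+\dots+z_r'$ in which $z_i'$ is a rank-one
completion of $z_i|_E$ over~$\F$.
\end{theorem}

\begin{proof}
We distribute the terms among the pairs of slices, in the manner
of~\cite{AOP}.  Partition $[r]$ into sets $I_j$ of size~$k_j$.  Let $L'$
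and $T'$ belong to the configuration~$D'$.  For $i\in I_j$ write the
$i$th term as $t_i\otimes v_i$, where $t_i\in T'$ and $v_i\in\C^p$ has
entry $1$ in position $2j-1$.  The differential of the sum is
\begin{equation}\label{eq:diff}
(u_i,g_i)_i\mapsto\sum_i(t_iu_i\otimes v_i+t_i\otimes g_i),
\end{equation}
where $u_i\in L'$, $g_i\in\C^p$, and $g_{i,2j-1}=0$ for $i\in I_j$.  It
suffices to find one point at which the restriction of~\eqref{eq:diff} to
$E$ is injective.  Take the $t_i$ general.  For $i\in I_j$ let $v_i$ have
a general entry $c_i$ in position $2j$ and zeros outside the positions
$2j-1$ and~$2j$.

Suppose that \eqref{eq:diff} vanishes on~$E$.  Let $l\in\{2j-1,2j\}$ and
restrict the $l$th slice to~$\Omega_j$.  The terms with $i\in I_j$ lie in
the restriction of $\sum_{i\in I_j}t_iL'$.  This space has codimension at
least $|\Omega_j|-k_jm\ge r-k_j$, so the other $r-k_j$ general vectors
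$t_i$ are independent modulo it.  Hence $g_{i,l}=0$ for $i\notin I_j$.
Proposition~\ref{p:double} now gives $g_{i,2j}=0$ and
$u_i|_{\Omega_j}=0$ for $i\in I_j$.  Since $\Omega_j$ is spanning,
$u_i=0$.  For $l>2q$ the slice reads $\sum_ig_{i,l}t_i=0$ on $E_l$, and
$|E_l|\ge r$ forces all $g_{i,l}$ to vanish.  Thus $E$ is $r$-rigid.

Now let $E$ be $(r+1)$-paired.  Let $L$ and $T$ belong to the
configuration $E$, and let $X$ be its projective toric variety.  By the
first part, $\dim\sigma_{r+1}(X)=(r+1)\dim X+r$.  To see that the Gauss
map is generically finite, we show that $tL=L$ with $t\in T$ implies that
$t$ is a scalar.  Since $\Omega_1$ is spanning, a vector of $L$ that
vanishes on slice $1$ or on slice $2$ is constant on each slice of~$E$.
Apply this to the product of $t$ with the indicator vector of slice~$l$.
It follows that $t$ has a constant value $\tau_l$ on that slice.  Next
apply it to $(t-\tau_1\one)u$, where $u\in L'$ is viewed as a function on
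$E$.  As $|E_l|\ge2$, we can choose $u$ nonconstant on $E_l$, and so
$\tau_l=\tau_1$.

By the theorem of Massarenti and Mella, the $z_i|_E$ are the only $r$
points of the affine cone over $X$ with sum $(z_1+\dots+z_r)|_E$.  This
is the claim over~$\C$.  It also gives the claim over $\R$, because real
parameters are Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fibers}]
(i) The restriction of \eqref{eq:diff} to $E$ is injective at a general
point, with any one entry of each $v_i$ normalized.  Counting dimensions
gives $r(m+p-1)\le p|\Omega|$, which is the inequality in $P(r/p,r)$.
For $F\subseteq\Omega$, take all $g_i$ zero and all $u_i$ vanishing
on~$F$.  This gives $r(m-\rk F)\le p|\Omega\setminus F|$.  By the packing
theorem for matroid bases~\cite{Edmonds2}, $\Omega$ contains
$\lfloor r/p\rfloor$ disjoint spanning sets.

(ii) Write $r$ as a sum of at most $q$ positive integers, each at most
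$\lceil r/q\rceil$.  Then $E$ is $r$-paired.

(iii) In the same way $E$ is $(r+1)$-paired.  By Theorem~\ref{t:paired},
the completion is unique if and only if each term $t\otimes v$ has a
unique rank-one completion from~$E$.  These completions are the tensors
$t'\otimes v$, where $t'$ is a rank-one completion of~$t|_\Omega$.  Since
$\Omega$ is spanning, \cite[Corollary~2.10]{KKKR} says that $t'$ is
unique over $\C$ exactly when $\iota=1$, and over $\R$ exactly when
$\iota$ is odd.
\end{proof}

\begin{example}
For tensors of order three, $\Omega$ is a bipartite graph on
$[d_1]\sqcup[d_2]$.  Spanning sets are connected spanning subgraphs, and
$\iota=1$ by total unimodularity.  Observe two slices along $r+1$
edge-disjoint spanning trees, and observe any $r+1$ entries in every
other slice.  A general rank-one tensor is determined by these entries.
By Theorem~\ref{t:paired}, so is a general sum of $r$ rank-one tensors.
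The number of entries is less than $2(r+1)\rk D$, while rigidity requires
at least $r\rk D$.  The graph may have a cut vertex, in which case for
$r\ge2$ neither slice is finitely completable as a matrix of rank~$r$.
\end{example}

The proof of Lemma~\ref{l:double} uses one stress for both slices.  We do
not know whether the pairing is necessary.

\begin{problem}
Let $p=2$ and suppose that $E_1$ and $E_2$ each contain $r$ disjoint
spanning subsets of~$D'$.  Is $E$ necessarily $r$-rigid?
\end{problem}

\section{The extremal configurations}\label{s:extremal}

It remains to prove the statement on equality in Theorem~\ref{t:zak}.
For the two varieties named there, $\sigma_r(X)$ is the hypersurface of
singular symmetric or singular square matrices of size $r+1$, and
equality holds.  For the converse we first show that the entry loci are
quadrics, following the pattern of Zak's classification~\cite{Zak}.  The
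binomial equations of $X$ then determine the configuration.

Throughout this section $r\ge2$, and $E$ is an $r$-stressed integer
configuration with $m=\rk E$ and $|E|=(r+1)(m+1)/2$.  Let
$Y\subseteq\C^E$ be the closure of $T$, which is the affine cone
over~$X$.  Equality in the proof of Theorem~\ref{t:super} means that
\begin{equation}\label{eq:equal}
N_r(E)=|E|-1,\qquad\psi_k+\psi_{r-k}=m-1\quad(1\le k<r).
\end{equation}
Fix general $t_0,\dots,t_r$.  The results of Section~\ref{s:tangent}
apply to these points in any order.  Put
\[
\delta=\psi_1,\qquad K_{ij}=t_iL\cap t_jL,\qquad
P=\C t_1\oplus\C t_2\oplus K_{12}.
\]
The sum is direct since $t_1\notin t_2L$ and $t_2\notin t_1L$, so
$\dim P=\delta+2$.

\begin{lemma}\label{l:span}
We have $m=r\delta+1$ and $\delta\ge1$.  Every $z\in\C^E$ with
$zL\subseteq t_1L+t_2L$ lies in~$P$.
\end{lemma}

\begin{proof}
Let $U$ be as in \eqref{eq:VU} with $W=L$, and let
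$U_0=\bigcap_{i=1}^rV_{[r]\setminus i}$.  If $\sum_it_iu_i\in U_0$, then
each $t_iu_i$ lies in $V_{[r]\setminus i}$ and so occurs in a relation.
Hence $U_0\subseteq U$ by Lemma~\ref{l:relation}.  By \eqref{eq:equal},
each $V_{[r]\setminus i}$ has codimension $m-\psi_{r-1}=\delta+1$
in~$V_{[r]}$.  The vectors $t_1,\dots,t_r\in U$ are independent modulo
$U_0$, because $t_i\notin V_{[r]\setminus i}$.  With
Proposition~\ref{p:transversal} this yields
\[
|E|-m\ \ge\ \dim U\ \ge\ \dim U_0+r\ \ge\ |E|-1-r\delta .
\]
Theorem~\ref{t:super} gives $r\delta\le m-1$, so equality holds
throughout.  Thus $m=r\delta+1$ and
\begin{equation}\label{eq:U}
U=U_0\oplus\C t_1\oplus\dots\oplus\C t_r .
\end{equation}
Since $|E|\ge2$ we have $m\ge2$, and so $\delta\ge1$.

Superadditivity now forces $\psi_k=k\delta$ for $k\le r$.  Together with
\eqref{eq:triple} this shows that
\[
t_1L=\C t_1\oplus\bigoplus_{j\ne1}K_{1j},\qquad
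t_1L\cap V_J=\bigoplus_{j\in J}K_{1j}\quad\text{if }1\notin J .
\]
Suppose that $zL\subseteq t_1L+t_2L$, and write
$z=z\one=t_1u_1+t_2u_2$.  Let $j\notin\{1,2\}$.  Applying \eqref{eq:U} to
the $r$ points other than $t_j$ gives $z\in\C t_1+V_J$ with
$J=\{0,\dots,r\}\setminus\{1,j\}$.  Hence $t_1u_1$ has no component
in~$K_{1j}$.  It follows that $t_1u_1\in\C t_1\oplus K_{12}$, and by
symmetry $t_2u_2\in\C t_2\oplus K_{12}$.
\end{proof}

\begin{lemma}\label{l:quadric}
There is an irreducible quadric hypersurface $Q\subset P$ with
$t_1,t_2\in Q\subseteq Y$.
\end{lemma}

\begin{proof}
The addition map $T\times T\to\C^E$ has constant rank near $(t_1,t_2)$.
Locally its image is a manifold, and its fiber through $(t_1,t_2)$ is a
manifold of dimension~$\delta$.  For $(s,s')$ in this fiber, $sL+s'L$ is
the tangent space of the image at $t_1+t_2$ and so equals $t_1L+t_2L$.
By Lemma~\ref{l:span}, $s\in P$.  The points $s$ form a manifold with
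tangent space $K_{12}$ at $t_1$, and their scalar multiples form a
manifold of dimension $\delta+1$ in $P\cap Y$.  The same holds at~$t_2$.
Moreover $P\not\subseteq Y$, because $t_2$ is not in the tangent space
$t_1L$ of $Y$ at~$t_1$.  So the union $Q$ of the components of $P\cap Y$
of dimension $\delta+1$ is a hypersurface in $P$ through $t_1$ and~$t_2$.

Since $P\subseteq U$, the codimension of $Y$ is at least $\delta+2\ge3$.
The trisecant lemma, see~\cite{CC02}, states that a general secant line
of an irreducible nondegenerate projective variety of codimension at
least two meets it in only two points.  Hence the projective line through
$t_1$ and $t_2$ meets $Q$ in no other point.  Both intersections are
transversal, as $t_2\notin t_1L$ and $t_1\notin t_2L$.  Thus $Q$ has
degree two.

Suppose that $Q$ is reducible.  Then its component through $t_1$ is the
linear space $H=\C t_1\oplus K_{12}$.  Write $e\sim f$ if
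\begin{equation}\label{eq:class}
z_e/t_{1,e}=z_f/t_{1,f}\qquad\text{for all }z\in K_{12},
\end{equation}
that is, if the coordinates $z_e$ and $z_f$ are proportional on~$H$.  For
every integer vector $\lambda\in L^\perp$ the identity
$\prod_ez_e^{\lambda_e}=1$ holds on a dense subset of~$H$.  By unique
factorization, $\lambda$ sums to zero on each equivalence class.  So the
indicator vector of each class lies in~$L$.

The relation $\sim$ is the same for all general pairs of points, and
therefore \eqref{eq:class} also holds with $t_2$ in place of~$t_1$.
Choose $z\in K_{12}$ and $e$ with $z_e\ne0$.  If $f\sim e$, then
$t_1/t_2$ has equal entries at $e$ and $f$, and so $f=e$.  Thus $L$
contains a unit vector.  This is impossible because $E$ is $r$-stressed.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:zak}]
Let $\eta$ be a quadratic form on $P$ that defines~$Q$.  It has rank at
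least three.  The coordinates $z_e$ are nonzero on $P$ and pairwise not
proportional there, since $t_1/t_2$ has distinct entries.

We claim that the restriction of $\eta$ to each hyperplane $z_e=0$ has
rank at most two.  Otherwise the section of $Q$ by this hyperplane is
irreducible and spans the hyperplane.  It then contains a point at which
$z_e$ is the only vanishing coordinate.  Since $L$ contains no unit
vector, there is an integer vector $\lambda\in L^\perp$ with
$\lambda_e\ne0$.  The binomial $z^{\lambda^+}-z^{\lambda^-}$ vanishes on
$Y$ but not at that point, a contradiction.

Restriction to a hyperplane lowers the rank of a quadratic form by at
most two, and it lowers the rank only if the hyperplane contains the
kernel.  So the kernel of $\eta$ lies in all coordinate hyperplanes and
is zero, and $\dim P\le4$.  If $\delta=1$, then $Q$ is the cone over a
smooth conic and is parametrized by the squares of the vectors
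$x\in\C^2$.  Each $z_e$ becomes a product of two linear forms in~$x$.  If
$\delta=2$, then $Q$ is parametrized by $x\otimes y$ with $x,y\in\C^2$.
Each hyperplane $z_e=0$ is tangent, so $z_e$ becomes the product of a
linear form in $x$ and a linear form in~$y$.

Let $G$ be the graph whose vertices are the linear forms that occur, up
to scalars, and in which $e\in E$ joins the two factors of~$z_e$.  It has
no multiple edges.  It may have loops if $\delta=1$, and it is bipartite
if $\delta=2$.  Let $L(G)\subseteq\C^E$ be the row space of its incidence
matrix, in which a loop has the entry~$2$.

By unique factorization, an integer vector $\lambda$ lies in $L(G)^\perp$
exactly when the monomial $z^\lambda$ is constant on~$Q$.  Hence
$L^\perp\subseteq L(G)^\perp$, and every integer $\lambda\in L(G)^\perp$
satisfies $t_1^\lambda=t_2^\lambda$.  There are only finitely many
possible spaces $L(G)$, and we may fix an integer basis of each
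$L(G)^\perp$ before choosing $t_1$ and~$t_2$.  For these finitely many
vectors, $t_1^\lambda=t_2^\lambda$ implies $\lambda\in L^\perp$.
Therefore $L=L(G)$.

The graph $G$ is connected.  Indeed, the restriction of a stress to a
component is a stress, while by \eqref{eq:equal} the stress without zero
entries is the only one up to scaling.  So $G$ has $m+1$ vertices if it
is bipartite, and $m$ vertices otherwise.

If $\delta=2$, then $G$ is bipartite with $2r+2$ vertices and $(r+1)^2$
edges.  Thus $G=K_{r+1,r+1}$ and $X$ is the Segre embedding of
$\PP^r\times\PP^r$.  If $\delta=1$, then $G$ has $(r+1)(r+2)/2$ edges,
which is too many for a bipartite graph on $r+2$ vertices.  So $G$ has
$r+1$ vertices and contains all possible edges and loops.  In this case
$X$ is the quadratic Veronese embedding of~$\PP^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOP} H.~Abo, G.~Ottaviani, and C.~Peterson.
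Induction for secant varieties of Segre varieties.
\emph{Trans. Amer. Math. Soc.} 361 (2009).

\bibitem{Ballico} E.~Ballico.
Partially symmetric tensors and the non-defectivity of secant varieties
of products with a projective line as a factor.
\emph{Vietnam J. Math.}

\bibitem{Baum} E.~B. Baum.
On the capabilities of multilayer perceptrons.
\emph{J. Complexity} 4 (1988).

\bibitem{Bernstein} D.~I. Bernstein.
Completion of tree metrics and rank 2 matrices.
\emph{Linear Algebra Appl.} 533 (2017).

\bibitem{BBS} D.~I. Bernstein, G.~Blekherman, and R.~Sinn.
Typical and generic ranks in matrix completion.
arXiv:1802.09513.

\bibitem{BT} G.~Blekherman and Z.~Teitler.
On maximum, typical and generic ranks.
\emph{Math. Ann.} 362 (2015).

\bibitem{BELM} S.~Bubeck, R.~Eldan, Y.~T. Lee, and D.~Mikulincer.
Network size and weights size for memorization with two-layers neural
networks.
arXiv:2006.02855.

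\bibitem{CC02} L.~Chiantini and C.~Ciliberto.
Weakly defective varieties.
\emph{Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{CC10} L.~Chiantini and C.~Ciliberto.
On the dimension of secant varieties.
\emph{J. Eur. Math. Soc.} 12 (2010).

\bibitem{CS} D.~Cox and J.~Sidman.
Secant varieties of toric varieties.
\emph{J. Pure Appl. Algebra} 209 (2007).

\bibitem{CMNT} J.~Cruickshank, F.~Mohammadi, A.~Nixon, and S.~Tanigawa.
Identifiability of points and rigidity of hypergraphs under algebraic
constraints.
arXiv:2305.18990.

\bibitem{DePoi} P.~De Poi.
On higher secant varieties of rational normal scrolls.
\emph{Le Matematiche} 51 (1996).

\bibitem{Draisma} J.~Draisma.
A tropical approach to secant dimensions.
\emph{J. Pure Appl. Algebra} 212 (2008).

\bibitem{Edmonds1} J.~Edmonds.
Minimum partition of a matroid into independent subsets.
\emph{J. Res. Nat. Bur. Standards} 69B (1965).

\bibitem{Edmonds2} J.~Edmonds.
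Lehman's switching game and a theorem of Tutte and Nash-Williams.
\emph{J. Res. Nat. Bur. Standards} 69B (1965).

\bibitem{Fantechi} B.~Fantechi.
On the superadditivity of secant defects.
\emph{Bull. Soc. Math. France} 118 (1990).

\bibitem{HT} H.~Hamaguchi and S.~Tanigawa.
Sample complexity of low-rank tensor recovery from uniformly random
entries.
arXiv:2408.03504.

\bibitem{HR} A.~Holme and J.~Roberts.
Zak's theorem on superadditivity.
\emph{Ark. Mat.} 32 (1994).

\bibitem{KKKR} T.~Kahle, K.~Kubjas, M.~Kummer, and Z.~Rosen.
The geometry of rank-one tensor completion.
arXiv:1605.01678.

\bibitem{KTT} F.~J. Kir\'aly, L.~Theran, and R.~Tomioka.
The algebraic combinatorial approach for low-rank matrix completion.
\emph{J. Mach. Learn. Res.} 16 (2015).

\bibitem{MT} L.~Madden and C.~Thrampoulidis.
Memory capacity of two layer neural networks with smooth activations.
arXiv:2308.02001.

\bibitem{MM} A.~Massarenti and M.~Mella.
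Bronowski's conjecture and the identifiability of projective varieties.
\emph{Duke Math. J.} 173 (2024).

\bibitem{MST} F.~Mohammadi, J.~Sidman, and L.~Theran.
Terracini matroids: algebraic matroids of secants and embedded joins.
arXiv:2511.03389.

\bibitem{SC} A.~Singer and M.~Cucuringu.
Uniqueness of low-rank matrix completion by rigidity theory.
\emph{SIAM J. Matrix Anal. Appl.} 31 (2010).

\bibitem{SDL} M.~S\o rensen and L.~De Lathauwer.
Fiber sampling approach to canonical polyadic decomposition and
application to tensor completion.
\emph{SIAM J. Matrix Anal. Appl.} 40 (2019).

\bibitem{Zak} F.~L. Zak.
\emph{Tangents and Secants of Algebraic Varieties}.
Transl. Math. Monogr. 127, American Mathematical Society, 1993.

\end{thebibliography}

\end{document}
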